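# Klein-bottle topology of space and the masses of fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yershov proposed to infer the topology of space from the masses of quarks and leptons, and argued for a Klein bottle. We determine when this inference is valid, taking masses to be Dirac eigenvalues of a closed 3-manifold. Every finite table of masses, with any multiplicities, is reproduced exactly by a metric on the 3-Klein-bottle $K\times S^1$. The table excludes all orientable spaces if and only if it has an odd number of massless species. For an even number, the metric can be chosen to share its entire spectrum with a metric on the 3-torus. We also list all flat non-orientable spaces whose entire spectrum belongs to some orientable space. Finally, we show that fermion masses, unlike scalar masses, do not determine a flat 3-torus.

## 1. Introduction

Einstein's equations are local and leave the topology of space open. It is usually sought in astronomical data [1]. Yershov [2] suggested using the pattern of fermion masses instead (Table 1). His preon model, developed further in [3], has nearly massless neutrinos. With one fitted constant it matches the charged leptons to about $10^{-6}$ and the quarks to within 12%. He concluded that space has a Klein-bottle-like topology, but he neither computed the masses from a metric nor excluded other topologies.

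**Table 1.** The pattern used in [2], rounded, in units of the proton mass.

| Generation | Neutrino | Charged lepton | Up-type quark | Down-type quark |
|---|---|---|---|---|
| 1 | ≈ 0 | 0.000545 | 0.0047 | 0.0074 |
| 2 | ≈ 0 | 0.1126 | 1.6 | 0.16 |
| 3 | ≈ 0 | 1.894 | 189 | 5.2 |

In Kaluza–Klein theory the relation between masses and shape is precise: masses are eigenvalues. For scalars on flat spaces the inverse problem is solved. A flat 3-torus is determined by its spectrum [4], and up to scale there is only one isospectral pair of flat 3-manifolds [5].

Less is known for fermions. The spectra of orientable flat spaces were computed by Friedrich [6], Pfäffle [7], and Miatello and Podestá [8], who also found many isospectral families. Non-isometric tori with equal Dirac spectra are known in dimensions four and higher (see [9]). Fermions on a flat two-dimensional Klein bottle are studied in [10]. Witten [11] discusses a mod 2 index that vanishes on orientable 3-manifolds but can be non-zero on $K\times S^1$. Dahl [12] prescribed finitely many Dirac eigenvalues on orientable spin manifolds, provided that they are simple and non-zero.

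Here we test both steps of Yershov's argument in this setting. Theorem 1 says exactly which flat Klein-bottle spaces reveal their non-orientability through their masses. Theorem 2 treats flat tori. Theorem 3 reproduces an arbitrary table on $K\times S^1$ and decides whether that table forces non-orientability. To our knowledge the three results are new. In Theorem 3 the masses are prescribed; we do not claim to predict them.

## 2. Topology and masses

A *space* will mean a closed connected Riemannian 3-manifold $M$ with a $\mathrm{Pin}^\epsilon$ structure, $\epsilon=\pm1$. Fermions take values in $\mathbb C^2\otimes\mathbb C^2$. The reflection with unit normal $n$ lifts to $\pm\sqrt\epsilon\,(\sigma\cdot n)\otimes\sigma_1$, and the mass operator is

$$H=-i\sum_j(\sigma_j\otimes\sigma_3)\nabla_j .$$

The masses are the eigenvalues of $|H|$. We put $Z_M=\operatorname{Tr}q^{H^2}$ and call two spaces *twins* if their series $Z$ agree.

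Taking the upper two components identifies $H$ with the two-component Dirac operator $D$ of the orientation double cover. The eigenspaces of $D$ are quaternionic, so they have even complex dimension. Also, $1\otimes\sigma_1$ anticommutes with $H$. A positive mass therefore has multiplicity divisible by four, and we count four states as one massive *species*. We write $\dim\ker H=2\nu$ and call $\nu$ the number of massless species. For orientable $M$ we have $H=D\oplus(-D)$, which gives the known obstruction [11]:

$$M\text{ orientable}\ \Longrightarrow\ \nu\text{ even}.\tag{1}$$

Any twin of a flat space is flat. Indeed, the standard heat expansion [13], with the three-dimensional identity $|\mathrm{Rm}|^2=4|\mathrm{Ric}|^2-R^2$, reads

$$\operatorname{Tr}e^{-tH^2}\sim\frac4{(4\pi t)^{3/2}}\Big(\operatorname{vol}M-\frac t{12}\int R-\frac{t^2}{40}\int\big|\mathrm{Ric}-\tfrac13Rg\big|^2+\cdots\Big).$$

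If the third term vanishes, the curvature is constant. If the second also vanishes, it is zero.

There are ten topological types of flat space; we use the names and descriptions of [14]. The orientable ones are the torus, the helicosms with holonomy $\mathbb Z_n$ for $n=2,3,4,6$, and the didicosm. The helicosm with $n=2$ is the *dicosm*. The non-orientable ones are the four Klein-bottle bundles over a circle. Two are *amphicosms*, with holonomy generated by one reflection; $K\times S^1$ is one of them. The other two are *amphidicosms*, with holonomy generated by two perpendicular reflections.

Let $M=\Gamma\backslash\mathbb R^3$, with translation lattice $\Lambda$ and holonomy group $G$. The pin structure is a lift $\rho$ of the holonomy representation, and it restricts to a character $\chi:\Lambda\to\{\pm1\}$. The allowed momenta form the set

$$C=\{k:\ e^{ik\cdot\lambda}=\chi(\lambda)\text{ for all }\lambda\in\Lambda\}.$$

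This is a lattice coset with $C=-C$. We call such a coset, in any dimension, a *grid*. Every grid comes from a spin torus. Put

$$\Theta_C=\sum_{k\in C}q^{|k|^2},\qquad O_a=\sum_{j\text{ odd}}q^{aj^2},\qquad E_a=\sum_{j\text{ even}}q^{aj^2}.$$

As in [8], invariant modes are counted by averaging over $\Gamma/\Lambda$. An element $g$ contributes only through the momenta fixed by its linear part, and with a factor $\operatorname{tr}\rho(g)$. This trace vanishes for reflections and half-turns. Hence

$$Z_M=\frac4{|G|}\,\Theta_C\tag{2}$$

whenever each non-trivial element of $G$ is a reflection, is a half-turn, or fixes no point of $C$. This covers all four non-orientable types.

**Lemma 1.** *An orientable twin of a flat non-orientable space has*

$$Z=4\Theta_{C'}\qquad\text{or}\qquad Z=2O_a\Theta_B,\tag{3}$$

*where $C'$ is a three-dimensional grid and $B$ is a planar grid. Every series $2O_a\Theta_B$ belongs to a dicosm.*

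*Proof.* The twin is flat. A torus gives the first form.

The lattice of a dicosm is the orthogonal sum of an arbitrary planar lattice, on which $\chi$ is arbitrary, and the lattice generated by the square of a half-turn screw. A lifted half-turn squares to $-1$, so (2) gives exactly the series of the second form.

For the same reason a didicosm has $Z=O_aO_bO_c$. This has the second form, with $B=\{(\sqrt b\,y,\sqrt c\,z): y,z\text{ odd},\ y\equiv z\bmod4\}$.

For a helicosm with $n\ge3$, the grid is the product of a rotation-invariant planar grid $B$ and a grid on the axis. If $0\notin B$, then $n=4$ and $B$ consists of the cell centres of a square lattice. A lifted quarter-turn has fourth power $-1$, so (2) gives $O_aO_aO_c$, a series already treated.

Suppose instead that $0\in B$. The lifted screw has eigenvalues $e^{\pm i\pi j_0/n}$, each twice, where $j_0=1$ or $n+1$. Label the axial momenta by the integers $j\equiv j_0\bmod2$. There are two invariant modes when $j\equiv\pm j_0\bmod 2n$, and none otherwise. Thus

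$$Z=\tfrac4n\Theta_C+\sum_jw(j)\,q^{cj^2},$$

where $w$ is even and periodic, and $w(j_0)=2-4/n\ne0$.

Put $q=e^{-t}$. By Poisson summation the last sum is $t^{-1/2}\sum b_le^{-l/t}$, with some $b_l\neq0$. The theta series of any three-dimensional grid has the form $t^{-3/2}\sum a_le^{-l/t}$. An identity $\sum(a_l+b_lt)e^{-l/t}=0$ forces all coefficients to vanish, as one sees by considering the least $l$ and letting $t\to0$. So this $Z$ is not a multiple of the theta series of any three-dimensional grid, and the case cannot occur. ∎

## 3. Primitive momenta

We next extract an invariant from the parities of the multiplicities. Put $o_d=\frac12O_d=q^d+q^{9d}+\cdots$. Let $F$ be a series with integer coefficients and positive exponents tending to infinity. Successive subtraction gives a unique expansion $F=\sum p_do_d$ with integers $p_d$. Define

$$S(F)=\{d:\ p_d\text{ is odd}\}.$$

This set depends only on $F$ modulo 2, and $S(F+F')$ is the symmetric difference $S(F)\triangle S(F')$.

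The theta series of a grid is congruent to 1 modulo 2 if the grid contains the origin, and to 0 otherwise. Lemma 1 therefore gives a test. Let $M$ be flat and non-orientable, with $\nu=0$. If it has an orientable twin, then

$$S(Z_M/4)=\varnothing,\qquad\text{or}\qquad S(Z_M/4)=\{a\}\ \text{ and }\ Z_M=2O_a\Theta_P,\tag{4}$$

where $P$ is a planar lattice.

Let $A$ be a planar grid not containing the origin. A line through the origin that meets $A$ meets it in the odd multiples of a vector $\pm v$, which we call *primitive*. For $F=\frac12\Theta_A$, the coefficient $p_d$ counts the primitive pairs with $|v|^2=d$.

The grid $A$ is a non-zero class of $P'/2P'$ for some lattice $P'$. Choose an obtuse superbase $e_0+e_1+e_2=0$ of $P'$, that is, one with $e_i\cdot e_j\le0$ for $i\neq j$ [14]. Number it so that $e_0\in A$. Then $A$ consists of the vectors $xe_1+ye_2$ with $x,y$ odd, and their squared lengths are

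$$Q(x,y)=\alpha x^2+\beta y^2+\gamma(x-y)^2.\tag{5}$$

Here $\alpha=-e_0\cdot e_1$, $\beta=-e_0\cdot e_2$ and $\gamma=-e_1\cdot e_2$ are non-negative, and at most one of them vanishes. We may assume $\alpha\ge\beta$.

Symbols such as $(\mathrm o,\mathrm e)$ or $(\mathrm o,\mathrm e,\mathrm e)$ will denote the integer points with the indicated parities, in orthogonal coordinates with norm $ax^2+by^2$ or $ax^2+by^2+cz^2$. Table 2 lists the four possibilities for $A$.

**Table 2.** Planar grids without the origin.

| Type | Condition | Grid | $S(\frac12\Theta_A)$ |
|---|---|---|---|
| I | $\gamma=0$ | $(\mathrm o,\mathrm o)$ | $\varnothing$ |
| II | $\beta=0$ | $(\mathrm o,\mathrm e)$ | $\{a\}$ |
| III | $\alpha=\beta$, $\gamma>0$ | $(\mathrm o,\mathrm e)\cup(\mathrm e,\mathrm o)$, $a\neq b$ | $\{a,b\}$ |
| IV | $\alpha>\beta>0$, $\gamma>0$ | oblique | at least three elements |

The orthogonal coordinates for the first three rows are $(x,y)$, $(x,x-y)$ and $\frac12(x+y,x-y)$. The last column then follows from $O_a=2o_a$ and $E_a\equiv1\bmod 2$.

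For type IV, write

$$Q-\alpha-\beta=\alpha(x^2-1)+\beta(y^2-1)+\gamma(x-y)^2 .$$

The primitive pairs $\pm(1,1)$, $\pm(1,-1)$, $\pm(1,3)$ give the distinct values $0$, $4\gamma$, $8\beta+4\gamma$. Every other coprime odd pair gives more than $8\beta+4\gamma$. Hence the three smallest primitive norms each occur once.

## 4. Flat Klein-bottle spaces

Two kinds of three-dimensional grid will occur. Call $C$ *split* if it is the orthogonal product of $\sqrt a\,(2\mathbb Z+1)$ and a planar grid $B$. An amphicosm with a split grid has $Z=2O_a\Theta_B$, so it has a dicosm twin. The *centred* grid is

$$C(a,b,c)=(\mathrm o,\mathrm e,\mathrm e)\cup(\mathrm e,\mathrm o,\mathrm o),\qquad \Theta=O_aE_bE_c+E_aO_bO_c .$$

Let $M$ be an amphicosm with an orientable twin, and take its mirror to be the plane $z=0$. We first show that its grid $C$ is split or centred. By (1) and (2), $0\notin C$.

The grid is invariant under the reflection and under $-1$. Its horizontal layers are therefore planar grids with a common lattice. They repeat with period two, since a lattice vector minus its mirror image is a vertical lattice vector of twice the height.

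If no layer lies in the mirror, the two nearest layers are mirror images. All layers are then equal, and $C$ is split. Otherwise two grids $A$ and $B$ alternate, with $A$ in the mirror, and

$$Z_M/4=\tfrac12\Theta_AE_c+\Theta_B\,o_c .$$

Thus $S(Z_M/4)$ equals $S(\frac12\Theta_A)\triangle\{c\}$ if $0\in B$, and $S(\frac12\Theta_A)$ if not. By (4) this set has at most one element. We go through Table 2.

- Type IV leaves at least two elements and is excluded.
- Type III requires $0\in B$ and $c\in\{a,b\}$, say $c=a$. Then $C=\{x+y+z\text{ odd}\}$, which is centred in the orthogonal coordinates $(y,x+z,x-z)$.
- In types I and II, $B$ is one of the four parity classes. If $A$ and $B$ have an odd coordinate in common, $C$ is split. The pairs $A=(\mathrm o,\mathrm o)$, $B=(\mathrm e,\mathrm e)$ and $A=(\mathrm o,\mathrm e)$, $B=(\mathrm e,\mathrm o)$ give centred grids.
- The only remaining pair is $A=(\mathrm o,\mathrm e)$, $B=(\mathrm e,\mathrm e)$. Here $S=\{a\}\triangle\{c\}$, so $a=c$. In the orthogonal coordinates $(x+z,x-z,y)$ the grid is $(\mathrm o,\mathrm o,\mathrm e)$, which is split.

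For a centred grid $S(Z_M/4)=\{a\}$. By (4), an orientable twin then requires

$$E_aO_bO_c=O_a\,(\Theta_P-E_bE_c)\tag{6}$$

for some planar lattice $P$.

**Lemma 2.** *Equation (6) has a solution $P$ if and only if $a=b$ or $a=c$.*

*Proof.* If $a=b$, take $\Theta_P=E_a(E_c+O_c)$. The case $a=c$ is symmetric.

For the converse, rescale so that $4a=1$, and put $q=e^{i\pi\tau}$, $u=b/a$, $v=c/a$. In Jacobi's notation $O_a=\theta_2(\tau)$, $E_a=\theta_3(\tau)$, $O_b=\theta_2(u\tau)$ and $O_c=\theta_2(v\tau)$. We need the rate at which $\theta_2$ vanishes at a real point $r$:

$$\kappa(r):=\lim_{y\downarrow0}\big(-y\log|\theta_2(r+iy)|\big)=\begin{cases}\pi/(4d^2),& r=n/d\text{ in lowest terms, }d\text{ even},\\ 0,&\text{otherwise.}\end{cases}\tag{7}$$

To see this, recall that $(\operatorname{Im}\tau)^{1/4}|\theta_2(\tau)|$ is $\Gamma_0(2)$-invariant and has no zeros. As a function of the height $Y$ in a cusp, it is comparable to $Y^{1/4}e^{-\pi Y/4}$ at the cusp $\infty$ and to $Y^{1/4}$ at the cusp $0$. The point $r+iy$ has height $O(1/y)$ in either cusp. Hence

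$$-y\log|\theta_2(r+iy)|=\frac\pi4\max\frac{y^2}{(dr-n)^2+d^2y^2}+O\Big(y\log\frac1y\Big),$$

where the maximum is over coprime $n,d$ with $d$ even. A term with $d\neq0$ is at most $d^{-2}$, and each term tends to zero unless $r=n/d$. This proves (7).

On the line $\tau=\frac12+iy$ we have $\operatorname{Re}\theta_3\ge1$ and $\Theta_P-E_bE_c=O(1/y)$. So (6) implies

$$\frac{\kappa(u/2)}u+\frac{\kappa(v/2)}v\ \ge\ \kappa(\tfrac12)=\frac\pi{16}.$$

A non-zero term on the left equals $\pi/(8nd)$, with $n$ odd and $d$ even. It is $\pi/16$ for $u=1$, it is $\pi/32$ for $u=\frac12$, and it is smaller in all other cases. Therefore $u=1$, or $v=1$, or $u=v=\frac12$. In the last case the coefficient of $q^a$ in (6) is 4 on the left and 0 on the right. ∎

It remains to treat the amphidicosms. Their translation lattices are rectangular [14], so $Z_M=\Theta_C$ is a product of three factors $O$ or $E$. With no factor $O$, the zero mass would have multiplicity 1. With one factor $O$, the lowest positive mass would have multiplicity 2. Section 2 excludes both.

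The series $O_aO_bO_c$ has the second form in (3). For $Z_M=O_aO_bE_c$ we have $Z_M/4\equiv o_ao_b$ modulo 2. The coefficient $p_d$ of $o_ao_b$ counts coprime positive odd pairs with $ax^2+by^2=d$. If $a\ne b$, say $a>b$, the values $a+b$ and $a+9b$ each occur once, and (4) fails. If $a=b$, the substitution $\frac12(x\pm y)$ gives $O_a^2=2O_{2a}E_{2a}$, so $Z_M$ belongs to a dicosm.

We have proved the following.

**Theorem 1.** *A flat non-orientable space has an orientable twin, of any curvature, if and only if it appears in Table 3. The twin can then be chosen to be a dicosm. For every other flat metric and pin structure on the four Klein-bottle bundles, the masses imply that space is non-orientable.*

**Table 3.** Flat Klein-bottle spaces with an orientable twin.

| Space | Condition | $Z_M$ |
|---|---|---|
| amphicosm | split grid | $2O_a\Theta_B$ |
| amphicosm | centred grid $C(a,a,c)$ | $2O_aE_a(E_c+O_c)$ |
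| amphidicosm | antiperiodic along all three lattice edges | $O_aO_bO_c$ |
| amphidicosm | antiperiodic along exactly two edges, of equal length | $O_a^2E_c$ |

For example, a flat $K\times S^1$ with fermions antiperiodic across the mirror always has an orientable twin. If they are periodic across the mirror, it has one only when the planar grid is of type I or II.

## 5. Twin tori

The form (5) also produces twins among tori. Give the odd triples $(x,y,z)$ the norm $Q(x,y)+cz^2$, and consider the two grids

$$C_1=\{z\equiv x\bmod4\},\qquad C_2=\{z\equiv y\bmod4\}.$$

The reflection $z\mapsto-z$ maps each onto its complement among the odd triples. Both therefore have theta series $\frac12O_c\Theta_A$. On a torus each momentum $k$ contributes the Dirac eigenvalues $\pm|k|$, so even the signed spectra agree.

Assume that $\beta,\gamma>0$, $\alpha>\max(\beta,\gamma)$ and $c>\beta+\gamma$. The only shortest non-zero even triples are then $\pm(0,2,0)$. They belong to the lattice of $C_1$ but not to that of $C_2$. The two tori are thus non-isometric, and we have a four-parameter family of twins.

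No larger family exists. The argument refines Wolpert's idea for the generic rigidity of tori [15]. Represent two twin tori by cosets $C,C'$ of $\mathbb Z^3$ in $\frac12\mathbb Z^3$, forms $Q,Q'$, and a bijection $\phi:C\to C'$ with $Q(k)=Q'(\phi k)$. The pairs of real forms satisfying these equations fill a rational subspace $W$, which projects injectively to each factor. There are only countably many such subspaces. We show that the tori are isometric if $\dim W\ge5$.

The forms preserved by some rational reflection lie in countably many four-dimensional subspaces. Choose a positive pair $(Q_0,Q_0')\in W$ with $Q_0$ outside them. The forms with a repeated eigenvalue relative to $Q_0$ also make up a four-dimensional set. So we can choose $(Q_1,Q_1')\in W$ such that $Q_1$ has distinct eigenvalues $\mu_i$.

For small $s$, the forms $Q_0+sQ_1$ and $Q_0'+sQ_1'$ define twins. Their volumes agree, so $Q_1'$ has the same eigenvalues relative to $Q_0'$. Write both pencils as $\sum(1+s\mu_i)k_i^2$, with translation lattices $\Lambda$ and $\Lambda'$. By Poisson summation, the sum

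$$\sum_{\lambda\in\Lambda}\chi(\lambda)\exp\Big(-\frac1{4t}\sum_i\frac{\lambda_i^2}{1+s\mu_i}\Big)$$

equals the corresponding sum for $\Lambda'$. For all but countably many $s$, the exponent separates the triples $(\lambda_1^2,\lambda_2^2,\lambda_3^2)$ occurring in the two lattices. Hence each triple has the same signed count in both.

For each coordinate reflection $g$, the group $\Lambda\cap g\Lambda$ has rank at most two, by the choice of $Q_0$. Outside finitely many planes, a vector $\lambda\in\Lambda$ therefore shares its triple only with $-\lambda$. Its signed count is $\pm2$, so $\lambda\in g\Lambda'$ with $g$ the identity or a coordinate reflection.

At most one of these four groups $\Lambda\cap g\Lambda'$ has rank three, again by the choice of $Q_0$. That group contains all of $\Lambda$ outside finitely many planes, so it equals $\Lambda$. Equality of volumes gives $\Lambda=g\Lambda'$.

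Thus almost every positive pair in $W$ satisfies $Q_0'=Q_0\circ U$ for some $U\in GL_3(\mathbb Z)$. By countability a single $U$ works on a set of positive measure, and hence on all of $W$.

In two dimensions there are no such twins. For a grid without the origin, the two smallest primitive norms, counted with multiplicity, are $\alpha+\beta$ and $\alpha+\beta+4\gamma$. The area gives $\alpha\beta+\gamma(\alpha+\beta)$, and these data determine (5). The case of a lattice is classical. This proves:

**Theorem 2.** *Three is the least dimension in which non-isometric flat spin tori can have the same Dirac spectrum. In dimension three, the momentum forms of such tori include an open subset of a four-dimensional linear space. They all lie in countably many linear spaces of dimension at most four.*

## 6. The three generations

We now allow curvature and construct a space with given masses. Fix $\nu\ge0$, a finite list of positive masses with repetitions allowed, and a cut-off $m_*>0$ above all of them. Add $\lfloor\nu/2\rfloor$ zeros to the list and call the result $m_1,\dots,m_N$.

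Two ingredients are borrowed. The curvature of a short circle bundle acts as a potential in the Dirac operator [16], and eigenvalues can be tuned by a degree argument and rescaling [12]. To obtain repeated and zero eigenvalues, we place each mass in its own momentum sector.

Write $K\times S^1$ as $\mathbb R^3$ modulo the translations by $\pi$ in $y$ and $z$ and the glide

$$(x,y,z)\mapsto(x+L,y,-z).$$

Take $\epsilon=+1$, so that spinors on the double cover are $2L$-periodic in $x$. In $y$ and $z$ take them periodic if $\nu$ is odd and antiperiodic if $\nu$ is even. The transverse momenta then form the grid $A=2\mathbb Z^2$ or $A=(2\mathbb Z+1)^2$, respectively.

Choose $k_1,\dots,k_N\in A$ on distinct rays in the open first quadrant, each the shortest vector of $A$ on its ray. Write $\bar k$ for the mirror image of $k$.

The region $0\le x\le L$ will consist of $N$ slabs, followed by a Euclidean stretch of length $\ell$. The glide defines the metric elsewhere. In slab $i$, rotate $(y,z)$ to coordinates $(u,w)$ in which $k_i=(\varkappa,0)$, and take the metric

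$$dx^2+du^2+h(x)^2\big(dw+f(x)\,du\big)^2,\tag{8}$$

with $h=1$ and $f=0$ near both ends. Use the frame $\partial_x,\ \partial_u-f\partial_w,\ h^{-1}\partial_w$, and multiply spinors by $h^{1/2}$. On modes of transverse momentum $k$ the Dirac operator becomes

$$D_k=-i\sigma_1\partial_x+p_2\sigma_2+p_3\sigma_3+V,\qquad p=\Big(k_u-fk_w,\ \frac{k_w}h\Big),\qquad V=\pm\frac{hf'}4 .\tag{9}$$

The sign depends only on conventions. Rotating the frame back by a constant angle joins the slabs smoothly; this rotates $p$ and leaves $V$ unchanged. The quaternionic structure and the glide give

$$\operatorname{spec}D_{-k}=\operatorname{spec}D_k,\qquad \operatorname{spec}D_{\bar k}=-\operatorname{spec}D_k .\tag{10}$$

After a constant change of basis, $D_k\psi=E\psi$ is the real system

$$\psi'=\begin{pmatrix}p_2&p_3+E-V\\ p_3-E+V&-p_2\end{pmatrix}\psi .$$

Let $T_k(E)\in SL_2(\mathbb R)$ be its monodromy over $[0,2L]$. Then $E$ is an eigenvalue exactly when $\operatorname{tr}T_k(E)=2$.

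For $k\neq0$, let $\varphi$ be the polar angle of $p$, and let $\theta$ be that of a real solution with $E=0$. The angle $\omega=2\theta-\varphi$ satisfies

$$\omega'=2V-\varphi'-2|p|\sin\omega .\tag{11}$$

Call $k$ *quiet* at $x$ if $|2V-\varphi'|<2|p|$ there. Along a quiet stretch, (11) maps each interval $I_j=[2\pi j-\frac\pi2,\,2\pi j+\frac\pi2]$ into its interior. The angle $\varphi$ returns to its initial value after each slab, because $p$ is constant or stays in a half-plane.

Suppose that a full period maps $I_0$ into the interior of $I_j$. Then $(-1)^jT_k(0)$ maps a closed quadrant, minus the origin, into its interior. In a suitable basis it has positive entries and determinant 1, so

$$(-1)^j\operatorname{tr}T_k(0)>2 .\tag{12}$$

We now specify slab $i$. Let $\eta>0$ be the least non-zero value of $|k_w|$ on $A$, and fix $0<h_0<\min(1,2\eta/(9\varkappa))$. The slab has three parts.

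1. With $f=0$, the function $h$ falls from $1$ to $h_0$, so slowly that $|h'/h|<\eta$.
2. With $h=h_0$, choose $f$ so that $V=s_iv(x)$, where $0\le s_i\le1$. The smooth function $v$ begins with a non-negative bump whose maximum $\frac32\varkappa$ is attained on an interval longer than $2\pi/\varkappa$. A non-positive bump with $v\ge-\frac12\varkappa$ follows, chosen so that $\int v=0$. Thus $f$ returns to zero.
3. The function $h$ rises back to $1$, again with $|h'/h|<\eta$.

Every $k$ with $k_w\ne0$ is quiet throughout the slab. In parts 1 and 3 we have $|\varphi'|\le|h'/h|<|p|$. In part 2 we have $|\varphi'|\le h_0|f'|=4|V|$, and so

$$|2V-\varphi'|\le9\varkappa<2\eta/h_0\le2|p| .$$

For $k=jk_i$ with $j\neq0$, we have $\varphi'=0$ and $|p|=|j|\varkappa$. These momenta are quiet if $|j|\ge2$. The only non-zero momenta that can fail to be quiet are therefore $\pm k_i$, and only on the positive bump. In the mirror slab they are $\pm\bar k_i$.

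For $k_i$, equation (11) on that bump is $\omega'=2s_iv-2\varkappa\sin\omega$. Consider the solution that enters at $\omega=0$. It cannot cross a multiple of $2\pi$ downwards. For $s_i=0$ it leaves at $0$. For $s_i=1$ it has $\omega'\ge\varkappa$ on the plateau, so it leaves above $2\pi$. For some $s_i^*\in(0,1)$ it therefore leaves exactly at $2\pi$.

At $s_i=s_i^*$ the bump maps a neighbourhood of $0$ into $I_1$. Lengthen part 1 until it contracts $I_0$ into this neighbourhood. On the box $\mathcal B=\prod[0,s_i^*]$, inequality (12) now gives

$$\operatorname{tr}T_{k_i}(0)>2\ \text{ on the face }s_i=0,\qquad \operatorname{tr}T_{k_i}(0)<-2\ \text{ on the face }s_i=s_i^* .\tag{13}$$

It also shows that $D_k$ is invertible on all of $\mathcal B$, unless $k$ is $0$, $\pm k_i$ or $\pm\bar k_i$ for some $i$.

Next we choose $\ell$. We have $T_{k_i}(0)=F_\ell U_2F_\ell U_1$, where $U_1$, $U_2$ and $F_\ell$ are the transfer matrices of the slabs, the mirror slabs and the Euclidean stretch. The matrix $F_\ell$ is symmetric, and it expands the unit vector $e$ with $\omega=0$ by $e^{\varkappa\ell}$. Since $k_i$ is quiet in the mirror slabs, $\langle e,U_2e\rangle>0$ on the compact box. Hence $\|F_\ell U_2F_\ell\|\to\infty$ uniformly as $\ell\to\infty$, while $U_1$ stays in a compact subset of $SL_2(\mathbb R)$. Fix $\ell$ so large that $T_{k_i}(0)\ne1$ on $\mathcal B$ for every $i$. Then $\dim\ker D_{k_i}\le1$.

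If $0\in A$, the potential in $D_0$ can be gauged away, since $\int V=0$. Its eigenvalues are $\pi j/L$ for $j\in\mathbb Z$, each twice.

Eigenvalues depend continuously on the metric, and $\mathcal B$ is compact. So there is $\mu>0$ such that, throughout $\mathcal B$, the interval $[-\mu,\mu]$ contains:

- at most one eigenvalue, counted with multiplicity, of each $D_{\pm k_i}$ and $D_{\pm\bar k_i}$;
- the double eigenvalue $0$ of $D_0$, if $\nu$ is odd;
- no other eigenvalue of $D$.

Choose $0<\delta<\mu/m_*$ so small that (13) still holds with $T_{k_i}(\delta m_i)$ in place of $T_{k_i}(0)$. The $i$-th function $\operatorname{tr}T_{k_i}(\delta m_i)-2$ has opposite signs on the two $i$-th faces of $\mathcal B$. By the Poincaré–Miranda theorem these functions have a common zero. At that point $D_{k_i}$ has the eigenvalue $\delta m_i$ for every $i$.

Multiply the metric by $\delta^2$. By (10), each $i$ now supplies four states of mass $m_i$. These make one massive species, or two massless ones. For odd $\nu$, the sector $k=0$ supplies the last massless species. There are no other masses up to $m_*$.

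Finally, let $\nu$ be even. Then $A$ is the disjoint union of the grid $A_+=\{k\in A: k_y\equiv k_z\bmod4\}$ and its mirror image. Our metric is invariant under all translations in $y$ and $z$. It therefore also descends to the torus with periods

$$(2L,0,0),\qquad(0,\pi,0),\qquad(0,\tfrac\pi2,\tfrac\pi2).$$

Give this torus the spin structure that is periodic in $x$ and has transverse momenta $A_+$. Its mass operator is $\bigoplus_{k\in A_+}\big(D_k\oplus(-D_k)\big)$. By (10), this has the same spectrum as $\bigoplus_{k\in A}D_k$, the mass operator of $K\times S^1$. Together with (1), this proves:

**Theorem 3.** *Take any finite table of positive masses with multiplicities, any number $\nu\ge0$ of massless species, and any cut-off above the table. There are a smooth metric and a $\mathrm{Pin}^+$ structure on $K\times S^1$ whose masses up to the cut-off are exactly these.*

*(a) If $\nu$ is odd, no orientable space has this table.*

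*(b) If $\nu$ is even, the metric can be chosen so that a spin 3-torus, with a suitable metric, has the same masses and multiplicities at all energies.*

With three exactly massless neutrinos, Table 1 is realised by ten slabs. Counting the three colours of each quark separately takes twenty-two. In both cases $\nu=3$, and part (a) applies.

## 7. Conclusions

When masses are Dirac eigenvalues, both parts of the claim in [2] have an exact form. The 3-Klein-bottle carries nine charged-fermion masses and three massless neutrinos with no error. No orientable space carries the same table.

The evidence for non-orientability lies only in the parity of the number of massless species. The values of finitely many non-zero masses give none, however accurately they are matched. Oscillation experiments show that at least two neutrinos are massive. With our counting of species, the inference therefore holds precisely when the lightest neutrino is exactly massless. For flat spaces the full tower of masses says more, and it establishes non-orientability in all cases outside Table 3.

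These results concern free fermions on a fixed geometry. They do not account for gauge charges or chirality, and they do not select the metric dynamically. Nor do they list all twin pairs among flat tori, or among the non-orientable flat spaces themselves.
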